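\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Dephasing in Quantum Dots: Exact Low-Temperature Linewidth\\
at Arbitrary Coupling to Acoustic Phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-phonon line of a quantum dot is derived from the full
deformation potential Hamiltonian. All confined levels and the
electron-hole attraction are kept, no effective quadratic coupling is
introduced, and the coupling strength is arbitrary. We prove that at
low temperature the line becomes a Lorentzian of width proportional to
$T^{11}$, and express the prefactor exactly through a static
polarizability of the phonon-dressed ground state. For parabolic
confinement, translational symmetry fixes the center-of-force part of
this polarizability to all orders. For a single carrier this gives the
width in closed form, and shows that its enhancement by the infinite
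diagram sum of the quadratic model is absent in the full theory.
\end{abstract}

\maketitle

The optical coherence of a quantum dot (QD) is lost in two stages.
Luminescence spectra of single dots\cite{Besombes01} and four-wave
mixing in ensembles\cite{Borri01} reveal a picosecond decay, which
produces a broad band of acoustic phonon satellites, and a much slower
one, which sets the width $\Gamma$ of the zero-phonon line (ZPL). The
satellites can be filtered out. It is therefore $\Gamma$ that limits
the QD as a source of indistinguishable
photons.\cite{Reigue17,Tighineanu18}

The independent Boson model\cite{Mahan,Krummheuer02} explains the
satellites but leaves the ZPL sharp. A finite width requires
transitions into higher levels.\cite{Takagahara99} Muljarov and
Zimmermann\cite{Muljarov04} eliminated these levels to second order and
summed all diagrams of the resulting quadratic coupling, a model whose
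long-time limit was known from impurity spectra.\cite{Hsu84}
Grange\cite{Grange09} treated real and virtual transitions together,
within the states that differ from the initial one by at most two
phonons. Reigue {\it et al.}\cite{Reigue17} and Tighineanu {\it et
al.}\cite{Tighineanu18} reduced the width in the quadratic model to a
single integral, and the latter extracted the law $\Gamma\propto T^{11}$
from the second cumulant. Recent work on nanocrystals\cite{Peng26} also
rests on couplings of first and second order. Each of these approaches
truncates the Hamiltonian, the phonon states or the cumulant. Rigorous
theories of thermal decoherence\cite{Merkli08,DeRoeck11} avoid such
truncations, but assume weak coupling.

Here we determine the low-temperature ZPL of the {\it untruncated}
problem at {\it any coupling strength}. The exponent 11 is that of
Ref.~\onlinecite{Tighineanu18}. What is new is the exact prefactor, the
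proof that neither the exponent nor the Lorentzian shape is changed at
any order, and a sum rule which corrects the quadratic model. The
result resembles the Shiba relation,\cite{Shiba75} in that a damping is
fixed by the square of a static susceptibility. The only small
parameter will be the temperature.

With one electron-hole pair in the dot, the Hamiltonian is
\begin{gather}
H=H_{eh}+H_{ph}+\sum_{a=e,h}D_a\,\phi({\bf r}_a),\label{H}\\
H_{eh}=\sum_a\frac{p_a^2}{2m_a}+U(x),\qquad
H_{ph}=\sum_{\bf q}\omega_q a^\dagger_{\bf q}a_{\bf q},\nonumber\\
\phi({\bf r})=\sum_{\bf q}\sqrt{\frac{\omega_q}{2\rho_M{\cal V}}}\,
\kappa(\omega_q)\,e^{i{\bf qr}}(a_{\bf q}+a^\dagger_{-\bf q}).\nonumber
\end{gather}
We use $\hbar=k_B=u_s=1$, where $u_s$ is the sound velocity, so that
$\omega_q=q$. The mass density is $\rho_M$, the volume ${\cal V}$ is
taken to infinity first, and $x=({\bf r}_e,{\bf r}_h)$. The constants
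$D_e=D_c$ and $D_h=-D_v$ are arbitrary but not both zero. The Debye
cutoff $\kappa\ge0$ is smooth, even, compactly supported and equal to
one near zero. The potential $U$ is a positive definite quadratic form
plus any smooth function that is bounded together with each of its
derivatives. This admits a well of general shape and a Coulomb
attraction rounded off at short distance.

A short pulse creates the pair in a normalized state $\psi$, for
instance the lowest state of $H_{eh}$. The polarization is
\begin{equation}
P(t)=i\bigl\langle\langle\psi|e^{iH_{ph}t}e^{-iHt}|\psi\rangle
\bigr\rangle_T=i\!\int\! e^{-iEt}d\mu_T(E),\label{P}
\end{equation}
with the thermal average taken over $H_{ph}$. The probability measure
$\mu_T$ is the absorption spectrum. Let ${\cal E}({\bf F})$ be the
lowest energy of $H-{\bf F}\cdot{\bf d}$, where
${\bf d}=D_c{\bf r}_e-D_v{\bf r}_h$, and define the polarizability
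tensor $\alpha$ by
\begin{equation}
{\bf n}\cdot\alpha{\bf n}=\lim_{F\to0}
\frac{2{\cal E}(0)-{\cal E}(F{\bf n})-{\cal E}(-F{\bf n})}{F^2}
\label{alpha}
\end{equation}
for unit vectors ${\bf n}$. We shall prove that this limit exists and
is positive, and that there are energies $E_T\to{\cal E}(0)$ such that,
for all $y_1<y_2$,
\begin{equation}
\lim_{T\to0}\mu_T\bigl([E_T+y_1\Gamma,E_T+y_2\Gamma]\bigr)
=\frac{Z}{\pi}\int_{y_1}^{y_2}\!\frac{dy}{1+y^2}.\label{line}
\end{equation}
Here $Z=|\langle\Omega_0|\psi,{\rm vac}\rangle|^2$, with $\Omega_0$ the
ground state of $H$. In ordinary units the half width is
\begin{equation}
\Gamma=\frac{80\pi^7}{297}\,
\frac{{\rm tr}\,\alpha^2}{\rho_M^2u_s^{14}}
\left(\frac{k_BT}{\hbar}\right)^{11}.\label{Gamma}
\end{equation}
The idea is to combine the carriers with all phonons above the thermal
range into one system, which is never expanded in the coupling. The
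remaining phonons couple weakly because their wavelength is long. The
main task is to control them over times of order $T^{-11}$.

We first remove the thermal average. The Dyson series of Eq.~(\ref{P})
converges absolutely, and contains the phonons only through
\begin{gather*}
\langle\phi({\bf r},t)\phi({\bf r}',0)\rangle_T
=\int\! dk\,S(\omega)\,e^{i\omega[{\bf n}\cdot({\bf r}-{\bf r}')-t]},\\
S(\omega)=\frac{c\,\omega^3\kappa^2(\omega)}{1-e^{-\omega/T}},\qquad
c=\frac{1}{16\pi^3\rho_M}.
\end{gather*}
In $k=(\omega,{\bf n})$, the frequency runs over the whole real axis
and ${\bf n}$ over the unit sphere. The crystal can thus be replaced by
the vacuum of bosons with energies of both signs.\cite{Jaksic96} If $S$
is a sum of nonnegative parts, each part can be given an independent
field.

Put $\ell=\ln(1/T)$ and $\sigma=T\ell^2$, with $T$ small. Constants $C$
do not depend on $T$, and $A\lesssim B$ means $A\le C\ell^jB$ for some
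fixed $j$. Choose a smooth $\theta$ with $0\le\theta\le1$, equal to one
on $[-\frac1{20},1]$ and zero outside $[-\frac1{10},2]$. The hard part
of $S$ is $S_h=c\omega^3\kappa^2[1-\theta^2(\omega/\sigma)]$ for
$\omega>\sigma$, and zero otherwise. The soft part is $v^2$, with the
smooth amplitude
\begin{equation}
v(\omega)=\theta(\omega/\sigma)\,\omega\,
\sqrt{c\,\omega/(1-e^{-\omega/T})}.\label{v}
\end{equation}
The rest of $S$ is nonnegative and has total weight
$O(e^{-\ell^2/40})$. By Duhamel's formula, dropping its field changes
$P(t)$ by at most $Ct\,e^{-\ell^2/80}$. This is negligible for
$0\le t\le T^{-12}$, the only times we need.

The carriers and the hard field form a zero-temperature system with
Hamiltonian $H_\sigma$ and lowest energy $E_\sigma$. Such infrared
cutoffs are a standard tool.\cite{Frohlich73} We claim that for small
$\sigma$, at any coupling, $H_\sigma$ has a unique ground state with a
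gap of at least $\sigma/2$, and that this state tends to $\Omega_0$. Two
known facts are used. First, for a confined particle system coupled to
bosons of minimal energy $m$, the spectrum less than $m$ above the
ground state is discrete.\cite{Derezinski99} We take $m=3\sigma/4$,
assigning such energies to the uncoupled modes. Second, $H$ has at most
one ground state, and it is positive, because $e^{-H}$ improves
positivity when $x$ and the field are diagonal.\cite{Spohn98}

The claim follows from a compactness argument in the manner of
Ref.~\onlinecite{Griesemer01}. Let $\chi$ be a normalized eigenvector
of $H_\sigma$ with energy $E\le E_\sigma+\sigma/2$. Commuting the hard
annihilation operator with $H_\sigma$ gives
\[
b_h(k)\chi=-\frac{\sqrt{S_h(\omega)}}{H_\sigma-E+\omega}
\sum_aD_ae^{-i\omega{\bf n}\cdot{\bf r}_a}\chi .
\]
The denominator is at least $\omega/2$, so
$\|b_h(k)\chi\|\le C\omega^{1/2}\kappa$, and the mean phonon number is
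bounded. The mean of $H_{eh}$, and hence of $x^2$, is bounded too. On
any region $\omega\ge\delta>2\sigma$, the vector $b_h(k)\chi$ is
therefore Lipschitz in $k$, uniformly in $\sigma$. Approximating it by
step functions, we find a fixed finite set of modes outside which the
mean phonon number is as small as we wish. Since $H_{eh}$ has compact
resolvent, any sequence of such $\chi$ with $\sigma\to0$ has a norm
convergent subsequence. The coupling omitted from $H_\sigma$ is bounded
by $C\sigma^{3/2}(H_{ph}+1)^{1/2}$. Hence $E_\sigma\to{\cal E}(0)$, and
each limit is a ground state of $H$. Two orthogonal sequences would
give two ground states, which proves the claim.

Next we remove the part of the soft coupling that does not depend on
$x$. Write $D=D_c-D_v$ and
\[
f(k)=\sum_aD_a\bigl(e^{-i\omega{\bf n}\cdot{\bf r}_a}-1\bigr)
=-i\omega\,{\bf n}\cdot{\bf d}+O(\omega^2x^2).
\]
The shift $b\to b-Dv/\omega$ of the soft operators moves their vacuum
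by only $O(\sigma)$ in norm. It generates the potential
\[
U_\sigma(x)=-\int\!dk\,\frac{v^2}{\omega}\,(D^2+2D\,{\rm Re}f),
\]
which is uniformly $O(\sigma^3)$ together with its derivatives, and is
constant up to $O(\sigma^5x^2)$. Let $E'_\sigma$ be the lowest
eigenvalue of $H_\sigma+U_\sigma$, and $h=H_\sigma+U_\sigma-E'_\sigma$.
Then $h$ has a gap of at least $\sigma/3$, and its ground state $\Omega$
tends to $\Omega_0$. With $E'_\sigma$ as the zero of energy, the time
evolution is generated by
\begin{gather}
L=h+H_s+V,\label{L}\\
H_s=\int\!dk\,\omega\,b^\dagger b,\qquad
V=\int\!dk\,v\,(fb^\dagger+f^*b).\nonumber
\end{gather}

The polarizability of the hard system is
\[
(\alpha_\sigma)_{ij}=2\,{\rm Re}\langle\Omega|d_i\,Qh^{-1}d_j|\Omega\rangle,
\qquad Q=1-|\Omega\rangle\langle\Omega|.
\]
To relate it to $\alpha$, let $e({\bf F})$ be the lowest eigenvalue of
$h-{\bf F}\cdot{\bf d}$. Apply the same splitting, with the same
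$\sigma$, and the same kind of shift to $H-{\bf F}\cdot{\bf d}$ at zero
temperature. There the soft energies are positive, and completing the
square bounds the soft terms $H_s+V$ from below by $-C\sigma^5x^2$. They
vanish on average in the soft vacuum. Since
$x^2\le C(h-{\bf F}\cdot{\bf d}+C)$ for $F\le1$, the variational
principle gives
\[
{\cal E}({\bf F})=e({\bf F})+{\rm const}+O(\sigma^5).
\]
Because of the gap, $e(F{\bf n})$ is analytic and $O(\sigma)$ in a disk
$|F|\le\sigma/C$. Cauchy's estimate yields
$e({\bf F})+e(-{\bf F})=-{\bf F}\cdot\alpha_\sigma{\bf F}+O(F^4/\sigma^3)$.
For $\sigma^2\le F\le4\sigma^2$, the quotient in Eq.~(\ref{alpha}) is
thus ${\bf n}\cdot\alpha_\sigma{\bf n}+O(\sigma)$. The single value
$F=4\sigma^2$ serves all cutoffs between $\sigma$ and $2\sigma$, so
$\alpha_\sigma$ varies by $O(\sigma)$ over this range. Summing over
successive halvings shows that the limit (\ref{alpha}) exists and
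\begin{equation}
\alpha_\sigma=\alpha+O(\sigma).\label{conv}
\end{equation}
The oscillator strength sum rule and the Schwarz inequality give
${\bf n}\cdot\alpha_\sigma{\bf n}\ge
4\,[{\rm Var}({\bf n}\cdot{\bf d})]^2/\sum_a(D_a^2/m_a)$.
The variance in $\Omega$ stays away from zero by the uncertainty
relation, since the kinetic energy is bounded. Thus $\alpha>0$.

Turning to the dynamics, we show that the soft phonons cannot quickly
drive the carriers away from the dot. Introduce the positive operator
\[
M=h+V+\int\!dk\,(|\omega|+\sigma)\,b^\dagger b+C\ \ge1 .
\]
Let $\Lambda$ be the sum of the harmonic part of $H_{eh}$, the energy of
the hard phonons, the integral above, and unity. Put
$\|\chi\|_j=\|\Lambda^{j/2}\chi\|$. A vector of the hard system is always
understood to be supplemented by the soft vacuum.

The difference $M-\Lambda$ consists of a bounded smooth function of $x$
and of field operators. Its $i$-fold commutator with $\Lambda$ consists
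of terms of the same kind, multiplied by polynomials of degree at most
$i$ in $x$ and $p$. The form factors are thereby differentiated in $x$
and multiplied by powers of the phonon energy $\epsilon$ that appears in
$\Lambda$. A field with form factor $g$ is bounded by
$C\sup_x\|(1+\epsilon^{-1/2})g\|\,\Lambda^{1/2}$. It follows that
$\|(M-\Lambda)\chi\|_j\le C\|\chi\|_{j+1}$. By induction and
interpolation, $\|\chi\|_j$ is equivalent to $\|M^{j/2}\chi\|$,
uniformly in $T$. On the hard system it is likewise equivalent to
$\|(h+1)^{j/2}\chi\|$.

The commutator $[L,M]$ is a field with form factor
$(|\omega|+\sigma-\omega)vf$. Since $f$ is bounded, $\|v\|\le C\sigma^2$
and $\epsilon\ge\sigma$, the same estimate gives
$\|[L,M]\chi\|_j\le C\sigma^{5/2}\|\chi\|_{j+1}$. By Nelson's commutator
theorem, $L$ is self-adjoint and its evolution preserves the domains of
these norms. For $\chi_s=e^{isL}\chi$ and even $j$ we obtain
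\[
\Bigl|\frac{d}{ds}\|M^{j/2}\chi_s\|\Bigr|
\le C\sigma^{5/2}\|M^{j/2}\chi_s\|^{1-1/j}\|\chi\|^{1/j}.
\]
In terms of $\|\chi\|_{j,\xi}=\|\chi\|_j+\xi^j\|\chi\|$, this integrates
to
\begin{equation}
\|e^{isL}\chi\|_{j,\xi}\le C\|\chi\|_{j,\xi}
\quad\mbox{if}\quad\sigma^{5/2}|s|\le\xi.\label{prop}
\end{equation}
The carriers therefore spread much more slowly than sound.

We now pass from $\omega$ to its Fourier variable $\tau$, in which a
free soft phonon moves as $\tau\to\tau+t$. The form factor of $V$
becomes
\[
G(\tau,{\bf n})=\sum_aD_a\,[w(\tau-{\bf n}\cdot{\bf r}_a)-w(\tau)],
\]
where $w(\tau)=(2\pi)^{-1/2}\int v\,e^{i\omega\tau}d\omega$. By
Eq.~(\ref{v}), $|v^{(i)}|\lesssim T^{3/2-i}$ on an interval of length
$\lesssim T$. Hence $|w^{(i)}|\lesssim T^{5/2+i}(1+T|\tau|)^{-\nu}$ for
every $\nu$. By the mean value theorem, $G$ and its $x$ derivatives are
$\lesssim T^{7/2}(1+T|\tau|)^{-\nu}(1+|x|)^{\nu+1}$. For $G$ and $G^*$
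this implies
\begin{equation}
\|G(\tau)\chi\|_{j,\xi}\lesssim
\frac{T^{7/2}}{(1+T|\tau|)^{\nu}}\,\|\chi\|_{j+\nu+1,\xi}.\label{G}
\end{equation}
All bounds are uniform in the directions ${\bf n}$, which we suppress.

Let $\Phi_0$ be $\Omega$ with no soft phonons, and
$\Psi(t)=e^{-itL}\Phi_0$. Its $m$-phonon wave function $\Psi_m$ takes
values in the hard system. Define the nonincreasing weight
\[
W_{\gamma p}(y)=\begin{cases}(1+|y|)^{\gamma},&y\le0,\\
(1+y)^{-p},&y\ge0.\end{cases}
\]
The central estimate is that for each $m$ and $\gamma$ there are $j$ and
$p$ with
\begin{equation}
|\langle\chi|\Psi_m(t;\tau_1,\dots,\tau_m)\rangle|\lesssim
\frac{T^{5m/2}\,\|\chi\|_j}{\prod_iW_{\gamma p}(T\tau_i)}\label{apriori}
\end{equation}
for all $0\le t\le T^{-12}$. As in known error bounds for master
equations,\cite{Nathan20} the exact evolution will enter only through
its norm.

The equation of motion of $b$ and the condition $b\,\Phi_0=0$ give
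\[
b(\tau)\Psi(t)=-i\int_0^t\!ds\,e^{-isL}G(\tau-s)\Psi(t-s).
\]
On iteration, $\Psi_m$ becomes a sum over permutations of the $\tau_i$.
Each term is an integral over $0<s_1<\dots<s_m<t$ of the soft vacuum
component of
\[
e^{-is_1L}G(\tau_1-s_1)\,e^{-i(s_2-s_1)L}\cdots G(\tau_m-s_m)\Psi(t-s_m).
\]
Let all operators act to the left on $\chi$, and use $\|\Psi\|=1$. Apply
Eq.~(\ref{prop}) with $\xi=\sigma^{5/2}s_m$. Apply Eq.~(\ref{G}) with an
odd $\nu\ge\gamma+2$ to the first $m-1$ factors, and with $\nu+p$ to the
last, where $p=8m(\nu+1)$. With $j=m(\nu+1)+p$, $y_i=T\tau_i$ and
$z_i=Ts_i$, the integrand is
\[
\lesssim T^{7m/2}\|\chi\|_j\,
\frac{(1+T^{3/2}z_m)^j}{(1+|y_m-z_m|)^{p}}\,
\prod_i(1+|y_i-z_i|)^{-\nu}.
\]
Write $y^\pm=\max(\pm y,0)$. Since $1+z\le(1+|y-z|)(1+y^+)$, the
fraction is at most $(1+y_m^+)^p$ times $(1+T^{3/2}z_m)^j/(1+z_m)^p$.
For $z_m\le T^{-3/2}$ the latter ratio is at most $2^j$. For
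$T^{-3/2}\le z_m\le T^{-11}$ it is at most
$2^jT^{3p/2-11m(\nu+1)}\le2^j$. Finally, extending each $s_i$ integral
to $(0,\infty)$ gives a factor $CT^{-1}(1+y_i^-)^{1-\nu}$. This proves
Eq.~(\ref{apriori}).

With this bound, a finite perturbation series can be used as a test
vector,\cite{Papanicolaou77} without any need for convergence. We say
that an $m$-phonon vector $\Phi$ has {\it size} $B$ if, for some
$\gamma$ and all $j$ and $p$,
\[
\|\Phi(\tau_1,\dots,\tau_m)\|_j\lesssim
B\,T^{-3m/2}\prod_iW_{\gamma p}(T\tau_i).
\]
Integration against Eq.~(\ref{apriori}), taken with $\gamma+2$, shows
that then $|\langle\Phi|\Psi(t)\rangle|\lesssim B$. The vector $\Phi_0$
has size 1. By Eq.~(\ref{G}), the creation part of $V$ multiplies a size
by $T^{7/2+3/2}=T^5$. The annihilation part, which contains one $\tau$
integration, multiplies it by $T^{7/2-1-3/2}=T$.

Let $R=Qh^{-1}$ for $m=0$, and $R=(h+H_s+i\eta)^{-1}$ with $\eta>0$ for
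$m\ge1$. In the second case
\[
(R\Phi)(\tau_1,\dots)=-i\int_0^\infty\!ds\,e^{ish-\eta s}\,
\Phi(\tau_1+s,\dots,\tau_m+s).
\]
The operators $e^{ish}$ are uniformly bounded in each norm
$\|\cdot\|_j$. The weights are nonincreasing, and
$\int_0^\infty W_{\gamma,p+1}(y+z)dz\le CW_{\gamma+1,p}(y)$ for $p\ge1$.
So $R$ multiplies a size by $T^{-1}$, uniformly in $\eta$. For $m=0$ the
same follows from the gap. Now define
\begin{align*}
\Phi_1&=-RV\Phi_0,&\Phi_3&=-R(V\Phi_2-\zeta_2\Phi_1),\\
\Phi_2&=-RV\Phi_1,&\Phi_4&=-R(V\Phi_3-\zeta_2\Phi_2),\\
\zeta_2&=\langle\Phi_0|V\Phi_1\rangle,&
\zeta_4&=\langle\Phi_0|V\Phi_3\rangle .
\end{align*}
By the three rules, the $m$-phonon part of $\Phi_i$ has size
$T^{2i+2m}$, where $m$ has the parity of $i$. Also
$|\zeta_2|\lesssim T^5$ and $|\zeta_4|\lesssim T^9$. For
$\Phi=\Phi_0+\dots+\Phi_4$ and $\zeta=\zeta_2+\zeta_4$, substitution
gives
\[
(L-\zeta)\Phi=V\Phi_4-\zeta_2(\Phi_3+\Phi_4)
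-\zeta_4(\Phi-\Phi_0)-i\eta\Phi',
\]
where $\Phi'$ is the part of $\Phi$ with $m\ge1$. For $\eta\le T^9$,
every term on the right has size $T^{13}$. Consequently
\begin{equation}
\Bigl|\Bigl(i\frac{d}{dt}-\zeta^*\Bigr)\langle\Phi|\Psi(t)\rangle\Bigr|
\lesssim T^{13}.\label{ode}
\end{equation}

To find ${\rm Im}\,\zeta$, we return to the variable $\omega$ and let
$\eta\to0$ at fixed $T$. On the support of $v$, the operator $h+\omega$
is positive on the range of $Q$. Along $\Omega$, the function $vf\Omega$
vanishes as $\omega^2$. Hence $\Phi_1$ and
$\tilde\Phi_1=-R^\dagger V\Phi_0$ both differ by $O(\eta)$ in norm from
$X=-(h+\omega)^{-1}vf\Omega$, and $\zeta_2$ has a real limit. In
\[
\zeta_4=-\langle V\tilde\Phi_1|RV\Phi_1\rangle
-\zeta_2\langle\tilde\Phi_1|\Phi_1\rangle
\]
the second term has a real limit as well.

Consider the two-phonon part of $Y=VX$. Because
$\omega+\omega'\ge-\sigma/5$, only its component along $\Omega$ reaches
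zero energy. This component is $-v(\omega)v(\omega')A/\sqrt2$, with the
Raman amplitude
\[
A=\Bigl\langle\Omega\Bigl|f(k)\frac{1}{h+\omega'}f(k')
+f(k')\frac{1}{h+\omega}f(k)\Bigr|\Omega\Bigr\rangle .
\]
It is continuous, so the spectral density of $h+H_s$ in $Y$ is
continuous near zero. Thus $\|RY\|$ and $\|R^\dagger Y\|$ are
$O(\eta^{-1/2})$, while $\|R\|=O(\eta^{-1})$. Replacing the first term
of $\zeta_4$ by $-\langle Y|RY\rangle$ then costs only $O(\eta^{1/2})$.
The zero-phonon part of $Y$ contributes a real number, and we arrive at
\begin{equation}
\lim_{\eta\to0}{\rm Im}\,\zeta=\frac\pi2\int\!dk\,dk'\,
\delta(\omega+\omega')\,v^2(\omega)v^2(\omega')|A|^2.\label{Im}
\end{equation}
We fix $\eta\le T^9$ so small that ${\rm Im}\,\zeta$ is within $T^{13}$
of this limit.

For $\omega'=-\omega$, the two terms of $A$ with intermediate state
$\Omega$ cancel. In the others, $(h\pm\omega)^{-1}$ equals $h^{-1}$ up
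to a relative error $O(|\omega|/\sigma)$. The vector
$h^{-1/2}Q{\bf d}\,\Omega$ is bounded by Eq.~(\ref{conv}). The remainder
of the dipole expansion of $f$, applied to $\Omega$, has norm
$O(\omega^2)$, and $h^{-1/2}Q$ enlarges it by at most $C\sigma^{-1/2}$.
Therefore
\[
A=\omega^2\bigl[{\bf n}\cdot\alpha_\sigma{\bf n}'+O(|\omega|/\sigma)\bigr].
\]
For $0<\omega<\sigma/20$ we have
$v^2(\omega)v^2(-\omega)=c^2\omega^6N(N+1)$, with the Bose function
$N(\omega)$, and for larger $\omega$ this is an upper bound. Since
$T/\sigma\to0$, dominated convergence in the variable $\omega/T$ gives
\[
{\rm Im}\,\zeta=[1+o(1)]\,\pi\Bigl(\frac{4\pi c}{3}\Bigr)^{2}
{\rm tr}\,\alpha^2\!\int_0^\infty\!\!d\omega\,\omega^{10}N(N+1).
\]
The integral equals $\frac{1280}{33}\pi^{10}T^{11}$. Hence
${\rm Im}\,\zeta/\Gamma\to1$, with $\Gamma$ from Eq.~(\ref{Gamma}).

In particular ${\rm Im}\,\zeta>0$, and Eq.~(\ref{ode}) can be integrated
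from $\langle\Phi|\Psi(0)\rangle=1$. As $\Phi-\Phi_0$ has size $T^4$,
the result is
\begin{equation}
\bigl|\langle\Phi_0|e^{-itL}|\Phi_0\rangle-e^{-i\zeta^*t}\bigr|
\lesssim T^4+T^{13}t\label{decay}
\end{equation}
for $0\le t\le T^{-12}$. The dressed state thus decays exponentially,
with a vanishing error, over arbitrarily many dephasing times.

The lineshape follows by setting $E_T=E'_\sigma+{\rm Re}\,\zeta$. Let
${\cal F}$ be a function whose Fourier transform is smooth and compactly
supported. The integral $\int{\cal F}((E-E_T)/\Gamma)\,d\mu_T$ involves
only times $|t|\le C/\Gamma\ll T^{-12}$. Up to $o(1)$, it is therefore
the mean of ${\cal F}_L={\cal F}((L-{\rm Re}\,\zeta)/\Gamma)$ in the
state $|\psi,{\rm vac}\rangle$. Decompose this state as $z\Phi_0+\chi$
with $\chi=Q\chi$, so that $|z|^2\to Z$. The identity
\[
\chi=(L-{\rm Re}\,\zeta)h^{-1}\chi+({\rm Re}\,\zeta-V)h^{-1}\chi
\]
gives $\|{\cal F}_L\chi\|\lesssim\Gamma/\sigma+\sigma\to0$, because $V$
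has norm $O(\sigma^2)$ on the soft vacuum. By Eq.~(\ref{decay}) and its
complex conjugate, the mean of ${\cal F}_L$ in $\Phi_0$ tends to
$\int{\cal F}(y)\,dy/[\pi(1+y^2)]$. Such functions ${\cal F}$ are dense
among the continuous functions vanishing at infinity, and $\mu_T$ has
unit mass. This completes the proof of Eqs.~(\ref{line}) and
(\ref{Gamma}).

As an application, consider the parabolic dot
\[
U=\tfrac12K_er_e^2+\tfrac12K_hr_h^2+U_C({\bf r}),\qquad
{\bf r}={\bf r}_e-{\bf r}_h,
\]
with any admissible interaction $U_C$. Put $K=K_e+K_h$, and introduce
the center of force ${\bf X}=(K_e{\bf r}_e+K_h{\bf r}_h)/K$. Then $U$ is
$KX^2/2$ plus a function of ${\bf r}$, and
\[
{\bf d}=D\,{\bf X}+D_*{\bf r},\qquad D_*=(D_cK_h+D_vK_e)/K .
\]
Translate both carriers {\it and the phonon field} by $D{\bf F}/K$. This
leaves ${\bf r}$, the kinetic energies and all phonon terms unchanged,
and replaces $-D{\bf F}\cdot{\bf X}$ by the constant $-D^2F^2/2K$. The
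argument is a static form of the generalized Kohn
theorem.\cite{Kohn61} It yields, at any coupling,
\begin{equation}
\alpha=\frac{(D_c-D_v)^2}{K}\,{\bf 1}+D_*^2\,\beta,\label{sumrule}
\end{equation}
where $\beta$ is defined as in Eq.~(\ref{alpha}) with ${\bf r}$ in place
of ${\bf d}$. Thus $e^2\beta$ is the Stark polarizability of the dressed
exciton, and Eqs.~(\ref{Gamma}) and (\ref{sumrule}) connect the ZPL
width to the quadratic Stark shift. The lowest energy is concave in the
force, so $\beta\ge0$. In ordinary units this gives
\[
\Gamma\ge\frac{80\pi^7}{99}\,\frac{(D_c-D_v)^4}{K^2\rho_M^2u_s^{14}}
\left(\frac{k_BT}{\hbar}\right)^{11}
\]
for every electron-hole interaction, with equality if $D_*=0$.

A direct comparison with Ref.~\onlinecite{Muljarov04} is possible when
only the hole is coupled ($D_c=0$, $U_C=0$). The same translation, now
of the hole and the field, gives
$\alpha=\alpha_0{\bf 1}$ with $\alpha_0=D_v^2/K_h=D_v^2l^2/\Delta_h$.
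Here $l$ is the oscillator length and $\Delta_h$ the level spacing.
Therefore
\begin{equation}
\Gamma=\frac{80\pi^7}{99}
\left(\frac{D_v^2\,l^2}{\Delta_h\rho_Mu_s^7}\right)^{2}
\left(\frac{k_BT}{\hbar}\right)^{11}\label{hole}
\end{equation}
for {\it every} $D_v$. This is the low-temperature limit of the
lowest-order integral of Ref.~\onlinecite{Tighineanu18}. All higher
orders in the prefactor cancel.

The quadratic model with the three lowest excited states instead
gives\cite{Muljarov04}
$\Gamma_Q=3\,{\rm Re}\int_0^\infty\frac{d\omega}{2\pi}
\ln[1-\tilde D_Q(\omega)]$.
Its propagator has the form
$\tilde D_Q=\lambda(\omega)+i(2N+1)\Upsilon(\omega)$, with
$\Upsilon\simeq\alpha_0\omega^5/(12\pi\rho_M)$ at small $\omega$. For a
Debye cutoff far above $u_s/l$, the static value is
\[
\lambda\equiv\lambda(0)=
\frac{D_v^2}{(2\pi)^{3/2}\rho_Mu_s^2\,l^3\Delta_h}.
\]
If $\lambda<1$, rotating the contour to the imaginary axis shows that
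$\Gamma_Q$ vanishes at $T=0$. Subtracting this zero, we find
\[
\Gamma_Q=\frac{3}{4\pi}\int_0^\infty\!\!d\omega\,
\ln\Bigl[1+\frac{4N(N+1)\Upsilon^2}{[1-\lambda(\omega)]^2+\Upsilon^2}\Bigr],
\]
and hence $\Gamma_Q/\Gamma\to(1-\lambda)^{-2}$ as $T\to0$. By
Eq.~(\ref{hole}), this enhancement and its divergence at $\lambda=1$ are
artifacts of the truncated Hamiltonian. The reason can be seen at first
order in $\lambda$. The loop diagrams soften the confinement by
$\lambda K_h$. The static lattice distortion around the hole stiffens it
by the same amount, but is lost when the bare levels are eliminated. For
the InAs hole parameters of Ref.~\onlinecite{Muljarov04}, the formula
above gives $\lambda\approx0.02$, so the excess is about 4\%. It grows
for smaller dots and heavier carriers.

In conclusion, we have obtained the low-temperature shape, weight and
width of the zero-phonon line from the full carrier-phonon Hamiltonian,
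to all orders in the coupling. The width depends on the dot only through
a static ground-state polarizability, which for parabolic confinement
obeys an exact sum rule. The result is asymptotic and does not fix the
temperature below which the $T^{11}$ law sets in. At higher temperatures
one still relies on the approximate schemes of
Refs.~\onlinecite{Muljarov04,Grange09,Tighineanu18}. Piezoelectric
coupling, phonon confinement and radiative decay lie outside
Eq.~(\ref{H}) and have to be treated separately.

\end{document}
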